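\documentclass[10pt,aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Certifying spatio-temporal order beyond the observation window with an optimal number of bitstrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pattern-based measures diagnose non-equilibrium order from a short record of bitstrings, but they give no guarantee that the order outlives the record. In this work we construct a dissimilarity measure that gives one. It converts the bitstrings into a lower bound on the lifetime of a discrete time crystal, valid at a stated confidence level and without a model of the dynamics. We prove that a plateau of height $m>1/2$ observed for $T$ cycles forces the oscillations to last for $(1+o(1))\arccos\frac{1-m}{m}\,[mT^3/12(1-m)]^{1/2}$ cycles, and that this constant is exact. The usual speed limit gives a time linear in $T$. For the disordered kicked Ising chain of $L$ qubits, with a small pulse error and a fraction $\eta/2$ of misread bits, $N$ bitstrings certify a lifetime of order $T\min\{(T/\eta)^{1/2},(NL/\eta)^{1/4},N^{1/2}\}$. No model-free processing of the bitstrings can exceed this value by more than a constant factor.
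\end{abstract}

\maketitle

\section*{Introduction}

Every observation of a physical system ends at some moment, while the property of interest often concerns much later times. A familiar example is a clock. It is compared with a reference for a limited period, and one wants to know how well it will keep time afterwards. Metrologists approach this question with variances of suitably filtered records~\cite{PVAR}. The same difficulty appears in many-body physics, where dynamical phases are defined by their long-time behaviour and have to be recognized from a limited number of snapshots.

In classical systems this has motivated measures that act directly on the recorded configurations. They include the compressed size of the data~\cite{CID}, multiscale entropies~\cite{Jung} and the structural complexity, which sums the dissimilarities between successively coarse-grained copies of an image~\cite{Bagrov}. The last of these has also been applied to the outcomes of quantum measurements~\cite{Sotnikov,Fu}.

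A demanding quantum test is the discrete time crystal (DTC), whose period-doubled oscillations should persist indefinitely~\cite{DTC}. It is usually probed with autocorrelators, Hamming distances and the Edwards-Anderson parameter~\cite{Ippoliti,Mi,Switzer}. Maletskii, Iakovlev and Mazurenko~\cite{MIM} proposed to arrange single bitstrings in a space-time grid and reduce it to one number, the spatio-temporal dissimilarity $\D_{\rm xt}$. They distinguished the DTC and thermal regimes with 16 cycles and 8192 measurements per parameter value, against the 40000 they quote for correlation functions. Their evidence is numerical. It leaves open what such a record implies about later times, and how many bitstrings are needed.

Rigorous results cover a part of this question. The decay of an autocorrelator in a finite window certifies the \emph{absence} of memory at later times~\cite{Vikram,Cwiklinski}. The standard tool for the \emph{persistence} of memory is the Mandelstam-Tamm cosine bound~\cite{MT,Koh}. On a plateau of height $m$ and length $T$ it reaches at most $\pi T/(2\arccos m)$ cycles. Longer time scales can be obtained from slow operators computed for a known model~\cite{Kim}, or estimated from Krylov chains~\cite{Yeh}. Measured data can be extended numerically by using positive definiteness~\cite{Kemper}, and a general extrapolation problem is formulated in Ref.~\cite{Manos}. Other forecasts with guarantees rely on a sparse spectrum or a truncated memory kernel~\cite{Forecast}. To our knowledge, the dependence of the certifiable lifetime on the depth, the system size and the number of measurements has not been determined.

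In this paper we determine this dependence and give a measure that attains it. We keep the idea of Ref.~\cite{MIM} of assigning one number to a process, but the number is now a certified lifetime. It grows as $T^{3/2}$ on a plateau, with the best possible prefactor, and it uses the optimal number of bitstrings up to a constant. We also evaluate $\D_{\rm xt}$ for the DTC circuit and show that it essentially measures the mismatch of two adjacent frames. All the results are analytical.

\section*{Methods}

By a \emph{process} we mean a random unitary $U$ acting on $L$ visible qubits and any finite number of hidden ones, together with a readout that flips each bit independently with probability $\eta/2<1/2$. A fixed circuit with perfect readout is a special case. In a \emph{shot} of depth $t\ge1$ we draw $U$ and a uniformly random basis state, whose visible part $x\in\{\pm1\}^L$ is known. We then apply $U^t$ and read the visible bitstring $y$. Both $U$ and the initial state are drawn anew for each shot. The deviation from perfect period doubling is the error pattern $\sigma_i=(-1)^tx_iy_i$, and $d$ denotes the fraction of sites with $\sigma_i=-1$. The signal and its lifetime are
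\begin{equation}
C(t)=1-2\,\E d,\qquad t_*=\min\{t\ge1:\ C(t)\le0\},
\end{equation}
with $C(0)=1$, $C(-t)=C(t)$, and $t_*=\infty$ if the signal stays positive.

A \emph{certificate} is any rule that converts the records $(t,x,y)$ of $N$ shots of depth at most $T$ into a number $\hat\tau$ such that
\begin{equation}\label{sound}
\Pr[\hat\tau>t_*]\le0.05\quad\text{for every process.}
\end{equation}
The rule may be randomized and may choose the depths adaptively.

Let $\langle A,B\rangle={\rm Tr}\,A^\dagger B/{\rm Tr}\,1$, with norm $\|\cdot\|$. The map $\cU O=-U^\dagger OU$ is unitary for this product, and $C(t)=(1-\eta)L^{-1}\sum_i\E\langle Z_i,\cU^tZ_i\rangle$ for $t\ge1$. By the spectral theorem,
\begin{equation}\label{spectral}
C(t)=\int_{-\pi}^{\pi}\cos\omega t\,d\mu(\omega)
\end{equation}
for an even probability measure $\mu$, to which the readout contributes $\eta\,d\omega/2\pi$.

We coarse-grain in time at the largest available scale only. With $n=T+1$, the filter and its increment are
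\begin{equation}
w_t=\frac{6t(n-t)}{n(n^2-1)}\quad(0\le t\le n),\qquad u_t=w_{t+1}-w_t,
\end{equation}
and $w_t=0$ for other $t$. Direct summation gives $\sum w_t=1$, $\sum|u_t|\le3/T$ and
\begin{equation}\label{fg}
f=\sum_tw_t^2=\frac{6(n^2+1)}{5n(n^2-1)}\le\frac3{2T},\qquad
g=\sum_tu_t^2=\frac{12}{n(n^2-1)}\le\frac{12}{T^3}.
\end{equation}
Writing $p(z)=\sum w_tz^t$ and $p=p(e^{i\omega})$, we define
\begin{equation}\label{MD}
\M=\sum_{s,t}w_sw_tC(s-t)=\int|p|^2d\mu,\qquad
\D=\sum_{s,t}u_su_tC(s-t)=\int4\sin^2\frac\omega2\,|p|^2d\mu .
\end{equation}
Here $\M$ is the weight of the coarse-grained pattern, and $\D$ is its dissimilarity from the same pattern one cycle later. Both involve only depths up to $T$. The kernel $u$ is the least-squares slope filter that underlies the parabolic variance of clock metrology~\cite{PVAR}. From these two quantities we form a frequency and, when $\M>1/2$, a time:
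\begin{equation}\label{tau}
\Omega=2\arcsin\sqrt{\frac{\D}{4\M}},\qquad \tau(\M,\D)=\frac{\arccos(1/\M-1)}{\Omega}.
\end{equation}

In practice we take an even number $R$ of shots at each depth $1,\dots,T$, so that $N=RT$, and list their values $d_1,\dots,d_N$ in order of depth. Replacing $\E d$ by the sample means in Eq.~(\ref{MD}) gives $\hat\M$ and $\hat\D$. With $\ell=\ln60$ we set
\begin{equation}
V=\sum_{j=1}^{N/2}(d_{2j}-d_{2j-1})^2,\qquad \Delta=\frac4R\Big(\sqrt{2\ell V}+\frac{7\ell}3\Big),
\end{equation}
and $\M_-=\hat\M-f\Delta$, $\D_+=\max\{0,\hat\D+g\Delta\}$. The number assigned to the process is
\begin{equation}\label{cert}
\hat\tau=\max\{1,\tau(\M_-,\D_+)\}
\end{equation}
if $\M_->1/2$ and $\D_+\le4\M_-$, and $\hat\tau=1$ otherwise.

\begin{theorem}\label{T1}
Let $S(t)=\sum_{r,s}w_rw_sC(t+r-s)$ be the smoothed signal. For every process with $\M>0$ and every integer $0\le t\le\pi/\Omega$,
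\begin{equation}\label{forecast}
\M\cos\Omega t\le S(t)\le\M,\qquad C(t)\ge\M(1+\cos\Omega t)-1 .
\end{equation}
In particular, $t_*\ge\tau(\M,\D)$ when $\M>1/2$. The rule~(\ref{cert}) is a certificate.
\end{theorem}

\begin{proof}
We apply the Mandelstam-Tamm argument to the filtered observable. Regard $L^2(\mu)$ as a real Hilbert space. The vectors $e^{i\omega t}p$ have squared length $\M$, and the angle between two consecutive ones is $\Omega$. Their scalar product with $p$ is $S(t)$. The triangle inequality for angles gives the bounds on $S$. Since $|p|\le1$, we also have $C(t)-S(t)=\int(1-|p|^2)\cos\omega t\,d\mu\ge\M-1$. This proves Eq.~(\ref{forecast}), which gives $C(t)>0$ for $t<\tau$.

The statistical part follows the empirical Bernstein method~\cite{Maurer}. Put $v=\sum_k{\rm Var}\,d_k=\E V$. The estimators $\hat\M$ and $\hat\D$ are unbiased and affine in the independent variables $d_k\in[0,1]$. By the Cauchy-Schwarz inequality, their coefficients are at most $4f/R$ and $4g/R$ in modulus. Bernstein's inequality~\cite{BLM} states that a sum of independent centred variables, each bounded by 1 and with total variance at most $v$, exceeds $\sqrt{2\ell v}+\ell/3$ with probability at most $e^{-\ell}$. Hence each of the inequalities
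\begin{equation}\label{bern}
\hat\M-\M\le f\Delta_0,\qquad \D-\hat\D\le g\Delta_0,\qquad\text{where }\ \Delta_0=\frac4R\Big(\sqrt{2\ell v}+\frac\ell3\Big),
\end{equation}
fails with probability at most $1/60$. Next, $V$ is a sum of independent variables in $[0,1]$, so the Chernoff bound gives $V\ge v-\sqrt{2\ell v}$ except with probability $1/60$. This implies $\sqrt v\le\sqrt V+\sqrt{2\ell}$, and therefore $\Delta_0\le\Delta$. Thus $\M_-\le\M$ and $\D_+\ge\D$ with probability at least 0.95. Equation~(\ref{sound}) follows because $\tau$ increases with $\M$ and decreases with $\D$.
\end{proof}

The only property of the dynamics used here is Eq.~(\ref{spectral}). The theorem therefore also applies to stationary classical processes with binary variables, sampled by independent pairs of frames. To probe static memory one omits the factor $(-1)^t$.

\section*{Results}

\subsection*{Plateau model}

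We first consider the simplest record that suggests a time crystal: $C(t)=m$ for all $1\le t\le T$. The question is how soon the oscillations can fail after such a record.

\begin{theorem}\label{T2}
Fix $1/2<m<1$. As $T\to\infty$, the smallest lifetime among all processes with $C(1)=\dots=C(T)=m$ is
\begin{equation}\label{law}
(1+o(1))\,\arccos\Big(\frac{1-m}m\Big)\sqrt{\frac{m\,T^3}{12(1-m)}} .
\end{equation}
The bound $\tau(\M,\D)$ has the same asymptotic value.
\end{theorem}

To construct the shortest-lived process we need two lemmas. The first realizes a prescribed signal with qubits. It uses Tsirelson's anticommuting observables~\cite{Tsirelson}; a related realization by an Ising chain is given in Ref.~\cite{Yeh}.

\begin{lemma}\label{L1}
Let $c(t)=\sum_{j=1}^r\lambda_j\cos\omega_jt$ with $\lambda_j\ge0$ and $\sum\lambda_j=1$. By adding hidden qubits to a process, one can multiply its error pattern by random signs $\xi_i$ of mean $c(t)$ that are independent of this pattern. The signs can be made mutually independent or all equal. If the original pattern is independent of $x$, so is the new one.
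\end{lemma}

\begin{proof}
Take anticommuting Hermitian unitaries $\gamma_1,\dots,\gamma_{2r}$ on a register of $r$ qubits. Put $A=\sum_j\sqrt{\lambda_j}\gamma_{2j-1}$ and $W=\prod_j\exp(\omega_j\gamma_{2j-1}\gamma_{2j}/2)$. Then $\langle A,W^{-t}AW^t\rangle=c(t)$. Since $A^2=1$ and ${\rm Tr}\,A=0$, a change of basis turns $A$ into the $Z$ operator of the first qubit of the register.

Attach one register to each site, or one common register to all sites. Let $Q$ be the product of the CNOT gates from the first qubit of each register to its sites. Replace $U$ by $Q(U\otimes\mathbf W)Q$, where $\mathbf W$ applies $W$ to every register. As $Q^2=1$ and $Q$ permutes basis states, the new records are $x_i=s_i\alpha_i$ and $y_i=s_i'\alpha_i'$. Here $(s,s')$ is a record of the original process, and $\alpha_i,\alpha_i'$ are the initial and final values of $A$, which are independent of it. Thus $\xi_i=\alpha_i\alpha_i'$. If the uniform string $s$ is independent of the original pattern, then $x$ is independent of this pattern and $\xi$ jointly.
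\end{proof}

\begin{lemma}\label{L2}
For $0<m<1$ and $\eta=1-m$ there is an even probability measure $\nu$ with finite support such that $c(t)=\int\cos\omega t\,d\nu$ equals $m$ for $1\le t\le T$. On its support,
\begin{equation}\label{support}
|\omega|\ge\omega_0=\Big(\frac m{\eta g}+\frac{n^2}8\Big)^{-1/2},\qquad
\Big|\cos\frac{n\omega}2\Big|\le\frac1{T|\sin(\omega/2)|}.
\end{equation}
Moreover, $c(t)\le0$ for some integer $1\le t<\pi\sqrt{T^3/2\eta}$.
\end{lemma}

\begin{proof}
Put $a=2m/(\eta+mT)$ and continue the plateau by the value $c(n)=m-\eta(1+a)$. The Toeplitz matrix $[c(s-t)]_{s,t=0}^n$ is
\[
\mathsf C=\eta I+m\mathbf 1\mathbf 1^{\top}-\eta(1+a)(e_0e_n^{\top}+e_ne_0^{\top}).
\]
It annihilates $z=(1,-a,\dots,-a,1)^{\top}$, because $m(2-Ta)=\eta a$. Its leading $n\times n$ block is positive definite, and every vector differs by a multiple of $z$ from one with last entry zero. So $\mathsf C$ is positive semidefinite. By the Carath\'eodory-Toeplitz theorem~\cite{Szego}, the entries of such a Toeplitz matrix are Fourier coefficients of a positive measure $\nu$, which we symmetrize. From $\int|\sum_tz_te^{i\omega t}|^2d\nu=z^{\top}\mathsf Cz=0$, the support is finite and satisfies
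\begin{equation}\label{nodes}
\sum_{t=1}^T\cos\big[(t-n/2)\omega\big]=\Big(T+\frac\eta m\Big)\cos\frac{n\omega}2 .
\end{equation}
We have $\cos[(t-n/2)\omega]-\cos(n\omega/2)=2\sin\frac{t\omega}2\sin\frac{(n-t)\omega}2\le\omega^2t(n-t)/2$. Summing over $t$ gives $\omega^2/g\ge(\eta/m)(1-n^2\omega^2/8)$, which is the first bound in Eq.~(\ref{support}). The second follows because the left side of Eq.~(\ref{nodes}) equals $\sin(T\omega/2)/\sin(\omega/2)$.

Finally, let $\Lambda=\lceil\pi/\omega_0\rceil\ge3$. The expression
\[
\sum_{t=1}^{\Lambda-1}\sin\frac{\pi t}\Lambda\,\cos\omega t=\frac{\sin(\pi/\Lambda)\,(1+\cos\Lambda\omega)}{2[\cos\omega-\cos(\pi/\Lambda)]}
\]
is nonpositive for $\pi/\Lambda\le|\omega|\le\pi$. Integrating it with $\nu$ shows that $c(t)\le0$ for some $1\le t<\pi/\omega_0$. Since $n(n^2-1)\le6T^3$ and $n\le2T$, we have $\omega_0^{-2}\le T^3/2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
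Put $\eta=1-m$. On the plateau $\M=m+\eta f$ and $\D=\eta g$. Hence $\tau$ has the value~(\ref{law}), and it is a lower bound by Theorem~\ref{T1}.

For the converse, apply Lemma~\ref{L1} to $U=\prod_iX_i$ with perfect readout and the sequence of Lemma~\ref{L2}. The resulting signal is $c(t)$. Fix $0<\kappa<1$. The function $F=\sin^2(\omega/2)/\sin^2(\omega_0/2)-1$ is nonnegative on the support of $\nu$, and
\[
\int F|p|^2d\nu=\frac{\eta g}{4\sin^2(\omega_0/2)}-\M\to0 .
\]
By Markov's inequality and $|p|\le1$, the set $\omega_0\le|\omega|\le(1+\kappa)\omega_0$ has $\nu$-weight at least $m-o(1)$. The Fourier coefficients of $\nu$ converge to those of $m\delta_0+\eta\,d\omega/2\pi$. Therefore the set $|\omega|>\kappa$ has weight $\eta(1-\kappa/\pi)+o(1)$.

Choose $\phi$ with $\arccos(\eta/m)<\phi<\pi/2$. Let $t=kn$, where $k$ is an odd integer nearest to $\phi/(n\omega_0)$. Then $k=O(\sqrt T)$ and $\omega_0t\to\phi$, so $\cos\omega t\le\cos\phi+o(1)$ on the first set. For odd $k$ one has $|\cos(\omega t/2)|\le k|\cos(n\omega/2)|$. By Eq.~(\ref{support}), $\cos\omega t\to-1$ uniformly on the part of the support in the second set. Consequently
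\[
c(t)\le m\cos\phi-\eta+2\eta\kappa/\pi+o(1),
\]
which is negative for small $\kappa$ and large $T$. Thus $t_*\le(\phi+o(1))/\omega_0$. Letting $\phi$ decrease to $\arccos(\eta/m)$ completes the proof.
\end{proof}

For instance, with $m=0.9$ and $T=99$, Eq.~(\ref{tau}) gives $\tau\approx1266$, whereas the unfiltered cosine bound cannot pass 345 cycles. An exactly flat signal is not required. Since $\sum u_t=0$, any constant $m$ satisfies
\begin{equation}
\D\le g\sum_{|t|\le T}|C(t)-m| .
\end{equation}
A summable transient above a plateau $m>1/2$ therefore preserves the exponent $3/2$. A tail $O(t^{-b})$ with $0<b<1$ still gives a lifetime of order at least $T^{1+b/2}$.

\subsection*{Lifetime of discrete time crystal}

Our main application is the circuit studied in Refs.~\cite{Mi,MIM},
\begin{equation}\label{UF}
U_{\rm F}=e^{-\frac i2(1-\epsilon)\pi\sum_iX_i}\;e^{-\frac i2\sum_iJ_iZ_iZ_{i+1}-\frac i2\sum_ih_iZ_i},
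\end{equation}
on an open chain with $L\ge2$. The parameters $J_i\in[-3\pi/4,-\pi/4]$ and $h_i\in[-\pi,\pi]$ are independent and uniform, and we write $\theta=\pi\epsilon\ge0$.

This ensemble has a useful symmetry. Conjugation by $X_j$ reverses $h_j$ and the adjacent couplings. Write $-J=J'+\pi$, where $J'=-\pi-J$ has the same distribution as $J$. Up to a phase, the extra factor $e^{-i\pi Z_iZ_{i+1}/2}$ shifts two fields by $\pi$, which preserves their distribution modulo $2\pi$. Thus $X_jU_{\rm F}X_j$ is distributed as $U_{\rm F}$ up to a phase. It follows that \emph{the error patterns are independent of the initial bitstring}. This also holds jointly for several shots that share the circuit and the initial state, as in the grids of Ref.~\cite{MIM}.

The symmetry shows what $\D_{\rm xt}$ measures. Let $E_k$ be the mean square of a grid after averaging over $2^k\times2^k$ blocks, and let $k_{\max}$ be the last level. The $E_k$ do not increase with $k$, so the definition $\D_{\rm xt}=\frac12\sum_{k=1}^{k_{\max}-1}|E_{k+1}-E_k|$ reduces to $(E_1-E_{k_{\max}})/2$. Products of entries from different sites contain $x_ix_j$ and average to zero. Hence $\E E_k=2^{-k}P_k$, where $P_k$ is the expected mean square after averaging in time only. Here $0\le P_k\le P_1$, and $P_1$ is the probability that a bit has the same value in the two frames of an elementary block. We obtain
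\begin{equation}\label{old}
(1-2^{1-k_{\max}})\,\frac{P_1}4\le\E\,\D_{\rm xt}\le\frac{P_1}4 .
\end{equation}
For a fully coarse-grained $16\times16$ grid, all longer time scales change the result by at most one eighth.

Uncoupled spins, $J_i=0$, obey Eq.~(\ref{old}) as well. Each spin rotates by $\pi-\delta$ per cycle, with $\sin(\delta/2)=\sin(\theta/2)\cos(h/2)$, about an axis whose $z$ component is $O(\theta)$. At given $h$ the mean of $\sigma_i$ is then $\cos\delta t+O(\theta^2)$. For perfect readout and $\theta\to0$ with $\theta t$ and $\theta T$ fixed, averaging over $h$ gives
\begin{equation}\label{free}
C(t)\to{\rm J}_0(\theta t),\qquad P_1\to\frac14\int_0^1[1-{\rm J}_0(2\theta Tr)]\,dr,
\end{equation}
where ${\rm J}_0$ is the Bessel function. So $P_1$ grows with $\epsilon$ and levels off at $\epsilon\sim1/T$, although these spins have no DTC phase. Growth followed by saturation is therefore not in itself evidence of a transition. The next theorem states how much the bitstrings can establish.

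\begin{theorem}\label{T3}
Let $0<\eta\le1/4$, let $N=RT$ with even $R\ge2$, and put
\begin{equation}\label{H}
H=T\,\min\Big\{\Big(\frac T\eta\Big)^{1/2},\ \Big(\frac{NL}\eta\Big)^{1/4},\ N^{1/2}\Big\}.
\end{equation}
Consider the chain~(\ref{UF}) with readout error probability $\eta/2$.

(a) If $\pi\epsilon T\le\sqrt\eta$, the rule~(\ref{cert}) returns $\hat\tau\ge c_0H$ with probability at least 0.9, where $c_0>0$ is an absolute constant. The same holds, with $c_0$ depending only on $K$, for any process with
\begin{equation}\label{cond}
\M\ge5/8,\qquad\D\le K\eta/T^3,\qquad{\rm Var}\,d\le K\eta/L\ \text{ at all depths up to }T.
\end{equation}

(b) For every $\epsilon$, every certificate that uses $N$ shots of depth at most $T$ returns $\hat\tau>\pi H$ on this chain with probability less than $1/3$.
\end{theorem}

The dynamical input is the following estimate, which is uniform in $L$. It adapts the first step of the perturbation theory used for asymptotic localization~\cite{DeRoeck}.

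\begin{lemma}\label{L3}
Let $\theta\le1$. Let $p$ be built from any finitely supported weights $w_t\ge0$ with $\sum w_t=1$ and $\sum|w_{t+1}-w_t|\le3/T$. Then at every site of the chain~(\ref{UF}),
\[
\E\|p(\cU)(\cU-1)Z_i\|^2\le30\,\theta^2(1/T+\theta).
\]
\end{lemma}

\begin{proof}
Write $\cU=\cU_0\mathcal R$, where $\cU_0$ is the map at $\epsilon=0$ and $\mathcal R$ rotates every spin by $\theta$ about $x$. Since $\cU_0Z_i=Z_i$,
\[
(\cU-1)Z_i=(\cos\theta-1)Z_i-\sin\theta\,B,\qquad B=\cU_0Y_i .
\]
The operator $B$ lies in the space $\mathcal V$ spanned by $X_i$ and $Y_i$ times functions of $Z_{i\pm1}$, and this space is invariant under $\cU_0$. At $\epsilon=0$ the fields cancel over two cycles, so that $U_{\rm F}^2\propto e^{-i\sum_jJ_jZ_jZ_{j+1}}$. The eigenvalues of $\cU_0$ on $\mathcal V$ thus have the form $\pm e^{i(\pm J_{i-1}\pm J_i)}$. Their distance from 1 is at least $\zeta=\min_\pm|\sin(J_{i-1}\pm J_i)|$. Hence $B=(\cU_0-1)G$ for some $G\in\mathcal V$ with $\|G\|\le1/\zeta$, or equivalently
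\[
B=(\cU-1)G-\cU_0(\mathcal R-1)G .
\]
As $G$ acts on at most three sites, $\|(\mathcal R-1)G\|\le3\theta\|G\|$. The maps $p(\cU)$ and $p(\cU)(\cU-1)$ have norms at most 1 and $3/T$. Therefore $\|p(\cU)B\|\le\min\{1,\beta/\zeta\}$ with $\beta=3(1/T+\theta)$.

Both $J_{i-1}-J_i$ and $J_{i-1}+J_i+\pi$ lie in $[-\pi/2,\pi/2]$ and have density at most $2/\pi$. This gives $\Pr[\zeta\le r]\le4r$. The same bound holds at the ends of the chain, where one coupling is absent and $\zeta\ge1/\sqrt2$. It follows that
\[
\E\|p(\cU)B\|^2\le\int_0^1\Pr[\zeta<\beta/\sqrt r\,]\,dr\le8\beta .
\]
By Minkowski's inequality, the required expectation is at most $(\theta^2/2+\theta\sqrt{8\beta})^2\le(1/2+\sqrt{24})^2\theta^2(1/T+\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
We first check Eq.~(\ref{cond}) for the chain, where $\theta T\le\sqrt\eta\le1/2$. Before readout, the probability of an error at site $i$ is $e_i(t)=\frac14\E\|(\cU^t-1)Z_i\|^2$. From $\|(\cU-1)Z_i\|\le\theta$ we get $e_i\le\eta/4$. Hence $C(t)\ge(1-\eta)(1-\eta/2)>5/8$ for $|t|\le T$, and so $\M>5/8$. Lemma~\ref{L3} together with the readout contribution gives
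\[
\D\le45\,\theta^2/T+\eta g\le57\eta/T^3 .
\]

Applying Lemma~\ref{L3} with $t$ in place of $T$ and $t$ equal weights gives $e_i(t)\le12\theta^2t$. The operator $\cU^tZ_i$ involves only the qubits and random parameters within distance $t$ of $i$. Errors at sites more than $2t$ apart are therefore uncorrelated, and any other covariance with the error at $i$ is at most $e_i$. The readout adds at most $\eta/2L$ to the variance. Thus
\[
{\rm Var}\,d\le\frac{12(4T+1)\theta^2T+\eta/2}{L}\le\frac{61\eta}L ,
\]
and Eq.~(\ref{cond}) holds with $K=61$.

Now assume Eq.~(\ref{cond}); implied constants may depend on $K$. The bounds~(\ref{bern}) with the signs of their left sides reversed each fail with probability at most $1/60$. By Markov's inequality, $V\le20v$ fails with probability at most $1/20$. Since $v\le KN\eta/L$, with probability above 0.9 we have $\M_-\ge\M-f\Gamma$ and $\D_+\le\D+g\Gamma$, where
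\[
\Gamma=\Delta_0+\Delta=O\Big(T\sqrt{\frac\eta{NL}}+\frac TN\Big).
\]
By Eq.~(\ref{fg}), $\D_+=O(H^{-2})$ and $\M_-\ge5/8-O(N^{-1/2})$. Note that $H\le N^{3/2}$. If $H$ exceeds a sufficiently large constant, then $\M_-\ge0.6$ and $\D_+\le4\M_-$, and Eq.~(\ref{tau}) gives $\hat\tau\ge c_0H$. For smaller $H$ the claim follows from $\hat\tau\ge1$ after decreasing $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
We use Le Cam's two-point method~\cite{Tsybakov}. By the symmetry above, a shot consists of a uniform $x$ and an independent pattern $\sigma_i=\sigma_i^0\rho_i$. Here $\sigma^0$ is the pattern before readout, and the $\rho_i$ are independent signs of mean $1-\eta$. Lemma~\ref{L1} gives three other processes whose shots differ from this only in the distribution of the factor multiplying $\sigma^0$. In each case $t_0$ denotes the first positive integer with $c(t_0)\le0$.

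(i) Use perfect readout and independent signs with the sequence of Lemma~\ref{L2}. Shots of depth at most $T$ have exactly the original distribution, and $t_0\le\pi T(T/\eta)^{1/2}$.

(ii) Keep the readout error and add independent signs with $c(t)=\cos\omega t$, where $\omega=T^{-1}(\eta/NL)^{1/4}$. The flip probability at a site changes from $q=\eta/2$ to $q'=q+(1-\eta)\sin^2(\omega t/2)$. The relative entropy per site and shot is at most
\[
\frac{(q'-q)^2}{q(1-q)}\le\frac{\omega^4T^4}{7\eta}=\frac1{7NL}.
\]
By data processing and the chain rule, the relative entropy of the whole record is at most $1/7$, also for adaptively chosen depths. Pinsker's inequality bounds the total variation distance by $1/\sqrt{14}<0.27$. As $\omega\le1$, we have $t_0=\lceil\pi/2\omega\rceil\le\pi/\omega$.

(iii) Keep the readout error and add one common sign with $c(t)=\cos\omega t$, where $\omega=1/(T\sqrt N)$. This sign is negative with probability at most $1/4N$ in each shot. The total variation distance is thus at most $1/4$, and again $t_0\le\pi/\omega$.

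Choose the case that attains the minimum in Eq.~(\ref{H}), so that $t_0\le\pi H$. If the original chain has $t_*\le t_0$, Eq.~(\ref{sound}) proves the claim directly. Otherwise its signal at $t_0$ is positive. The signal of the modified process at $t_0$ is then a positive multiple of $c(t_0)$, so its lifetime is at most $t_0$. On that process a certificate exceeds $t_0$ with probability at most 0.05. On the original chain it does so with probability at most $0.05+0.27<1/3$.
\end{proof}

In the regime of part (a) the two bounds match. Certifying a time $t\gg T$ requires
\begin{equation}
T\gtrsim(\eta t^2)^{1/3},\qquad N\gtrsim\Big(\frac tT\Big)^2+\frac\eta L\Big(\frac tT\Big)^4,
\end{equation}
and these resources suffice when there are at least two shots per depth. For $L\ge T$, a number of order $1/\eta$ of bitstrings per time step already gives the full $T^{3/2}$ scaling.

The certificate also detects the effect of interactions. Taking $T=\lfloor\sqrt\eta/\theta\rfloor$ at small $\theta$, with enough shots, it returns a time of order $\eta^{1/4}\theta^{-3/2}$. By Eq.~(\ref{free}), uncoupled spins lose their oscillations after about $2.4/\theta$ cycles.

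\subsection*{Scanning a phase diagram}

Theorem~\ref{T1} holds at every $\epsilon$, so the measure can be used across a transition. The DTC order parameter is the long-time average of the signal, $m_\infty=\mu(\{0\})$. For an infinite chain we first take $L\to\infty$ at fixed $t$, which preserves Eq.~(\ref{spectral}). For any fixed $\mu$,
\begin{equation}\label{complete}
\M\ge m_\infty,\qquad\lim_{T\to\infty}\M=m_\infty,\qquad\lim_{T\to\infty}T^2\D=0 .
\end{equation}
The first relation follows from $p(1)=1$ and is a bound of the type used in Ref.~\cite{Vikram}. The limits follow by dominated convergence from $|p|\le1$, $|(1-e^{i\omega})p|\le3/T$ and $|(1-e^{i\omega})^2p|\le4w_1=O(T^{-2})$.

Thus $\M\to0$ exactly when the order parameter vanishes. For any DTC, however weak, $\Omega T\to0$, and Eq.~(\ref{forecast}) fixes the smoothed signal over a diverging number of observation windows. At finite $T$ the data bound the ordered region from two sides, each at the 95\% level for a given $\epsilon$. The condition $\hat\tau>t$ certifies oscillations through cycle $t$. The condition $\hat\M+f\Delta<m_0$ excludes an order parameter of size $m_0$, by the same argument as in Theorem~\ref{T1} with the sign reversed.

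Spatial order is certified by the same data. Let $\chi(t)=L^{-2}\sum_{ij}\E[\langle y_iy_j\rangle^2]$ be the Edwards-Anderson parameter, where the inner average is taken at fixed circuit and initial state. The Cauchy-Schwarz inequality gives
\[
C(t)^2\le\E(1-2d)^2=L^{-2}\sum_{ij}\E[x_ix_j\langle y_iy_j\rangle]\le\sqrt{\chi(t)} .
\]
Equation~(\ref{forecast}) therefore bounds $\chi$ from below at all times $t<\tau$.

To indicate the cost, take $L=16$ and $T=15$, which corresponds to the 16 frames of Ref.~\cite{MIM}, and an ideal crystal with 5\% of misread bits. Inserting the expected values of $\hat\M$, $\hat\D$ and $V$ in Eq.~(\ref{cert}) gives $\hat\tau\approx16$ for $N=480$ and $\hat\tau\approx48$ for $N=7680$. In this example about 6\% of the 8192 measurements used per point in that work certify the whole window, and a comparable budget certifies three windows. These numbers are evaluations of the formula, not simulation results.

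\section*{Conclusions}

We have turned the analysis of spatio-temporal patterns into a certificate of non-equilibrium order. The spatio-temporal dissimilarity of the DTC circuit is governed by two adjacent frames, whereas the dissimilarity at the largest time scale bounds the lifetime. A plateau of length $T$ guarantees oscillations for a time proportional to $T^{3/2}$, and we have found the exact prefactor. With a finite number of bitstrings the certifiable lifetime is given by Eq.~(\ref{H}), and our rule attains it up to a constant factor.

The scope of the statements differs. The certificate is valid for every process, and the upper limit holds for the kicked Ising chain at every $\epsilon$. We have proved that the two match for $\pi\epsilon T\le\sqrt\eta$; for longer windows this depends on the conditions~(\ref{cond}). The upper limit concerns methods that remain valid in the presence of hidden qubits and an unknown readout error. Calibrating the readout invalidates the first of the three constructions behind it, while the other two remain. Knowledge of the gates may allow much longer bounds.

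We do not give a new numerical value of the critical pulse error. Theorem~\ref{T3}(b) shows that no finite record from this chain can certify infinitely lived order without a model. What such a record does provide is an outer bound on the region with a given order parameter and an inner bound on the region with a given lifetime. Whether mid-circuit measurements or time-reversed evolution can improve on Eq.~(\ref{H}) is an open question.

\end{document}
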